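# Fair and Efficient Allocation of Any Fixed Number of Chore Types

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the computation of allocations of indivisible chores that are envy-free up to one chore (EF1) and fractionally Pareto optimal (fPO) under additive costs. The problem is PPAD-complete in general, and Aziz, Lindsay, Ritossa and Suzuki solved it in polynomial time for two chore types. Our first result is a polynomial-time algorithm for every fixed number of chore types. More generally, the algorithm is polynomial whenever the cost matrix has bounded tropical rank, which also covers every fixed number of agent types. Our second result is a polynomial-time algorithm for single-crossing instances, including all cost matrices of ordinary rank two, with no bound on the number of types. Both results allow arbitrary entitlements.

## 1 Introduction

When indivisible chores are shared among agents, it is natural to ask for an allocation that is both fair and efficient. A standard way to make this precise is to require EF1 together with fPO. Aziz, Lindsay, Ritossa and Suzuki [1] showed that such an allocation exists, and can be found in polynomial time, if there are only two types of chores.

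The general picture has since changed. Mahara [15] proved that an EF1+fPO allocation exists for all additive costs. Shah [16] proved that finding one is PPAD-complete, even if each agent has only three distinct costs. The remaining task is to identify the structure that makes the problem tractable.

The number of types is the most natural candidate, since a rota may involve many people and many shifts but only a few kinds of work. To our knowledge, the known polynomial-time algorithms stop at two chore types [1, 12] and three agent types [12]. Teh [18] treats more chore types, but also bounds the number of agents who receive several chores.

### Contributions

We remove both limits. With $n$ agents and $m$ chores, an EF1+fPO allocation can be computed in time $(nm)^{O(k)}$ times a polynomial in the input length, where $k$ is the *tropical rank* of the cost matrix (Theorem 4.7). The algorithm needs neither the value of $k$ nor any decomposition of the matrix.

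The tropical rank is at most the number of chore types, and at most the number of agent types. It remains bounded if chores of the same type have different durations, and even if every agent has a bounded number of personal aversions (Corollary 4.8). By [16], polynomial time for unrestricted $k$ would put all of PPAD in polynomial time.

The main difficulty lies in breaking ties. When $k$ is small, it is easy to list the patterns of agent–chore pairs on which efficient allocations are supported. However, one pattern may support exponentially many allocations. We introduce a fractional tie-breaking rule that is general enough to contain a fair solution, can be searched by a monotone procedure, and can be rounded with no loss in fairness.

We then extend the result of [1] in a second direction. For *single-crossing* costs, an EF1+fPO allocation can be computed in polynomial time however many types there are (Theorem 5.3). All our results hold for the weighted version of EF1. Table 1 places them among the known results.

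| Class of instances | Computing EF1+fPO |
|---|---|
| Two chore types | in P [1, 12] |
| Three agent types | in P [12] |
| Bi-valued | in P [9, 10] |
| **Any fixed number of chore types** | **in P (Corollary 4.8)** |
| **Any fixed number of agent types** | **in P (Corollary 4.8)** |
| **Bounded tropical rank** | **in P (Theorem 4.7)** |
| **Single-crossing, or rank two** | **in P (Theorem 5.3, Corollary 5.4)** |
| Personalized bi-valued | open |
| Three costs per agent | PPAD-complete [16] |

*Table 1: Complexity under additive costs.*

## 2 Related Work

For goods, Barman, Krishnamurthy and Vaish [2] introduced the price-based certificate for EF1+fPO that we use in Lemma 3.2. For chores, market algorithms solve bi-valued instances [9, 10], two agent types [11] and three agent types [12]. The last paper also extends the two chore types result to unequal entitlements. Mahara [15] computes EF1 and Pareto optimal allocations for a fixed number of agents; see [16] for later work that obtains fPO in this case. Teh [18] solves instances with $m\le n+O(1)$.

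Several of our ingredients come from earlier work.

- A fixed-point argument over agent weights is used by Igarashi and Meunier [14] and by Mahara [15]. We need a solution of a special form, so we give a separate existence proof.
- Enumerating the supports of efficient allocations is a known method for divisible items [4, 7].
- Rounding along each agent's sorted list of items goes back to Shmoys and Tardos [17] and Budish et al. [5]. It is used for approximate guarantees in [16].
- Tropical rank is studied by Develin, Santos and Sturmfels [8].
- Section 5 is in the spirit of the discrete cake-cutting arguments of Bilò et al. [3].

Aziz et al. [1] also proved that two chore types admit allocations that are envy-free up to any chore (EFX). This has been strengthened to EFX together with Pareto optimality for positive costs [6]. In contrast to our results for EF1, it does not extend to three types [13].

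## 3 Preliminaries

There is a set $N=\{1,\dots,n\}$ of agents and an explicitly listed set $M=\{1,\dots,m\}$ of chores. Agent $i$ has a rational cost $c_{ie}\ge0$ for chore $e$ and a rational entitlement $\omega_i>0$. For $S\subseteq M$, let $c_i(S)=\sum_{e\in S}c_{ie}$. Let $c_i^-(S)$ be the cost of $S$ after removing its most costly chore, with $c_i^-(\emptyset)=0$. We write $a_+=\max(a,0)$.

**Allocations:** An allocation $X=(X_1,\dots,X_n)$ is a partition of $M$. A fractional allocation is a matrix $x\ge0$ with $\sum_i x_{ie}=1$ for every chore $e$.

**Fairness Notions:** An allocation is *weighted EF1* (WEF1) if $c_i^-(X_i)/\omega_i\le c_i(X_j)/\omega_j$ for all $i,j\in N$. With equal entitlements this is EF1.

**Efficiency Notions:** An allocation is *fPO* if no fractional allocation gives every agent a weakly smaller cost and some agent a strictly smaller cost.

We assume that all costs are positive. Indeed, a chore that costs some agent nothing can be set aside and given to her at the end. This changes no value $c_i(X_i)$ or $c_i^-(X_i)$ and decreases no value $c_i(X_j)$, so WEF1 is preserved. So is fPO, because a Pareto improvement would restrict to one on the other chores. Let $c_{\min}$ and $c_{\max}$ be the smallest and largest remaining costs.

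**Definition 3.1.** A square submatrix of $c$ is *tropically nonsingular* if exactly one perfect matching between its rows and columns minimizes the product of the matched entries. The *tropical rank* of an instance is the largest order of such a submatrix.

This is the usual tropical rank [8] of the matrix $(\log c_{ie})$.

**Weights and Ties:** For weights $w\in\mathbb R_{>0}^N$, the *price* of chore $e$ is $p_e=\min_i w_ic_{ie}$. The *tie graph* $G(w)$ is the bipartite graph on $N\cup M$ whose edges are the pairs $(i,e)$ with $w_ic_{ie}=p_e$. A possibly fractional allocation is *supported* on a graph if it uses only edges of that graph.

**Lemma 3.2.** Suppose that $X$ is supported on $G(w)$ and that some threshold $B$ satisfies
$$\frac{w_i\,c_i^-(X_i)}{\omega_i}\le B\le\frac{w_i\,c_i(X_i)}{\omega_i}\qquad\text{for all }i\in N.\tag{1}$$
Then $X$ is WEF1 and fPO.

*Proof.* The allocation minimizes $\sum_{i,e}w_ic_{ie}x_{ie}$ over all fractional allocations, so it is fPO. Since it is supported on $G(w)$, we also have
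$$\frac{w_ic_i^-(X_i)}{\omega_i}\le B\le \frac{w_jc_j(X_j)}{\omega_j}\le \frac{w_ic_i(X_j)}{\omega_j}.\qquad\blacksquare$$

Finally, we assume $m\ge n\ge2$. The case $n=1$ is trivial. If $m<n$, match the chores to distinct agents so as to minimize the product of the costs, as in [18]. This allocation is clearly WEF1. By duality for the assignment problem with costs $\log c_{ie}$, it is supported on a tie graph and hence is fPO.

## 4 EF1+fPO for Bounded Tropical Rank

In this section we search for an allocation satisfying Lemma 3.2. We first list the possible tie graphs. This alone does not suffice: even for two identical agents, deciding whether (1) can be met for given $w$ and $B$ contains the Partition problem. The rest of the section develops a polynomial-time test that is guaranteed to succeed on at least one graph in the list.

### 4.1 Structure of tie graphs

Call a tie graph *full* if it has no isolated agent. For a nonempty set $A\subseteq N$ and $u\in\mathbb R^A_{>0}$, define
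$$p_e(u)=\min_{a\in A}u_ac_{ae},\qquad W_i(u)=\max_{e\in M}\frac{p_e(u)}{c_{ie}}\quad(i\in N).$$

**Lemma 4.1.** For each $r\le n$, one can compute a list $\mathcal L_r$ of $(nm)^{O(r)}$ positive rational weight vectors, in time $(nm)^{O(r)}$ times a polynomial in the input length, with the following property. If the tropical rank is $k$, then every full tie graph equals $G(w)$ for some $w\in\mathcal L_1\cup\dots\cup\mathcal L_k$.

*Proof.* Let $G(w)$ be full, with prices $p$. Choose a minimal set $A$ of agents such that every chore has a neighbour in $A$. By minimality, each $a\in A$ has a chore $e_a$ whose only neighbour in $A$ is $a$. For every permutation $\pi$ of $A$ other than the identity,
$$\prod_{a\in A}w_a\,c_{a,e_{\pi(a)}}>\prod_{a\in A}p_{e_a}=\prod_{a\in A}w_a\,c_{a,e_a}.$$
Cancelling the weights shows that this submatrix is tropically nonsingular, so $|A|\le k$. Let $u$ be the restriction of $w$ to $A$. Then $p(u)=p$, and $W(u)=w$ because no agent is isolated.

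It remains to list the graphs $G(W(u))$ for a fixed set $A$ of size $r$. We have $W_i(u)c_{ie}\ge p_e(u)$ for all $i$ and $e$, and $W_a(u)\le u_a$ for $a\in A$. Hence the prices of $W(u)$ are $p(u)$. It follows that $(i,e)$ is an edge of $G(W(u))$ exactly when $e$ maximizes $p_e(u)/c_{ie}$. The graph is therefore determined by the signs of the linear forms
$$u_a\frac{c_{ae}}{c_{ie}}-u_b\frac{c_{bf}}{c_{if}}\qquad(a,b\in A,\ i\in N,\ e,f\in M).$$
The nonzero forms define at most $r^2nm^2$ hyperplanes, which divide $\mathbb R^A_{>0}$ into $(nm)^{O(r)}$ faces of all dimensions. We can find a rational point $u$ in each face by inserting the hyperplanes one at a time and testing sign patterns by linear programming. Let $\mathcal L_r$ consist of the resulting vectors $W(u)$, over all sets $A$ of size $r$. ∎

### 4.2 Rounding

For each agent $i$, fix an ordering of the chores by non-increasing cost. Let $T_{ir}$ consist of the first $r$ chores. Let $d_{ir}\ge0$ be the cost of the $r$th chore minus the cost of the next one, with $d_{im}>0$ equal to the cost of the last chore. Then
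$$c_i(S)=\sum_{r=1}^m d_{ir}|S\cap T_{ir}|,\qquad c_i^-(S)=\sum_{r=1}^m d_{ir}\big(|S\cap T_{ir}|-1\big)_+.\tag{2}$$

For a fractional allocation $x$ and a real number $s$, define
$$P_{ir}(x)=\sum_{e\in T_{ir}}x_{ie},\qquad F_i^s(x)=\sum_{r=1}^m d_{ir}\,\lfloor P_{ir}(x)+s\rfloor_+ .$$
The function $F_i^s$ is non-decreasing in $s$ and in each $x_{ie}$. We will balance these functions in place of the fractional costs. The reason is that, after rounding, they lie between the two quantities that appear in (1).

**Lemma 4.2.** Let $x$ be a rational fractional allocation supported on a graph $G$, and let $0<s<1/(nm)$. In polynomial time one can find an allocation $X$ supported on $G$ such that
$$c_i^-(X_i)\le F_i^{-s}(x)\quad\text{and}\quad F_i^{s}(x)\le c_i(X_i)\qquad\text{for all }i\in N.$$

*Proof.* Write $P_{ir}=P_{ir}(x)$. By (2), it suffices to obtain
$$\lfloor P_{ir}+s\rfloor\le|X_i\cap T_{ir}|\le\lfloor P_{ir}-s\rfloor+1\qquad\text{for all }i,r.\tag{3}$$

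Consider the following network. Every chore supplies one unit of flow. Each agent $i$ has a directed path $(i,1),\dots,(i,m)$ that continues to a common sink. If $(i,e)$ is an edge of $G$ and $e$ is the $r$th chore of $i$, there is an arc from $e$ to $(i,r)$. Flows correspond to fractional allocations supported on $G$. The arc leaving $(i,r)$ carries the amount of $T_{ir}$ given to $i$.

Bound the flow on this arc between $\lfloor P_{ir}\rfloor$ and $\lceil P_{ir}\rceil$. The resulting polytope is integral and contains $x$. Thus $x$ is the expectation of a random allocation $X$ supported on $G$ in which each $|X_i\cap T_{ir}|$ is $\lfloor P_{ir}\rfloor$ or $\lceil P_{ir}\rceil$.

Fix $i$ and $r$. The left inequality of (3) fails only if the fractional part of $P_{ir}$ is at least $1-s$ and the count is rounded down. The right inequality fails only if the fractional part lies in $(0,s)$ and the count is rounded up. As $s<1/2$, at most one of these cases is possible, and it has probability at most $s$. Since $nms<1$, some outcome satisfies all of (3). We find one by computing an integral flow with the bounds (3). ∎

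From now on, let
$$\delta=\frac1{4nm},\qquad\varepsilon=\frac{\delta}{m}.$$
In particular, Lemma 4.2 applies with $s=3\delta$.

### 4.3 Breaking ties by priorities

For a real vector $z$, let $\operatorname{split}(z)$ be the vector with entries $(z_i-t)_+$, where $t$ is the unique number for which these entries sum to one. This is the Euclidean projection onto the simplex. It is continuous, and it is unchanged if a constant is added to all entries of $z$. Since $t\ge\max_jz_j-1$, an entry that lies at least $1$ below the maximum receives zero. Deleting entries that receive zero does not affect the others.

Fix a tie graph $G$. A *priority vector* $y\in\mathbb R^N$ defines a fractional allocation $x(y)$ supported on $G$: each chore is shared among its neighbours by applying $\operatorname{split}$ to their priorities.

**Lemma 4.3.**

1. For every $y$ there is $y'\in[0,n]^N$ with $x(y')=x(y)$. The same holds with $[-n,0]^N$.
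2. Suppose that $y\ge y'$ coordinatewise. If $y_i=y_i'$, then $F_i^s(x(y))\le F_i^s(x(y'))$. If $y_i\le y_i'+\varepsilon$, then $F_i^s(x(y))\le F_i^{s+\delta}(x(y'))$.

*Proof.* For the first part, sort the priorities and shrink every gap larger than $1$ between consecutive values to exactly $1$. Differences smaller than $1$ are unchanged, and all other differences remain at least $1$. Hence $x(y)$ is unchanged. The priorities now span at most $n-1$ and can be translated into either interval.

For the second part, the number $t$ associated with any chore is at least as large under $y$ as under $y'$. Therefore $x_{ie}(y)\le x_{ie}(y')+(y_i-y_i')$ for every $e$. Summing gives $P_{ir}(x(y))\le P_{ir}(x(y'))+m(y_i-y_i')$, and both statements follow. ∎

The next lemma shows that this restricted form of tie-breaking always contains a solution.

**Lemma 4.4.** There exist weights $w^*$ with a full tie graph $G$, a priority vector $y^*$ for $G$, and a number $B^*$ such that
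$$\frac{w_i^*F_i^{-\delta}(x(y^*))}{\omega_i}\le B^*\le\frac{w_i^*F_i^{\delta}(x(y^*))}{\omega_i}\qquad\text{for all }i\in N.\tag{4}$$

*Proof.* We first solve a smoothed problem. Let
$$H_i(x)=\frac1{2\delta}\int_{-\delta}^{\delta}F_i^s(x)\,ds .$$
This function is continuous in $x$ and satisfies $F_i^{-\delta}\le H_i\le F_i^\delta$. It is zero if $i$ receives nothing, and it is positive if $\sum_ex_{ie}\ge1$.

Let $R=3c_{\max}/c_{\min}$ and let $K$ be a positive integer. For $w\in[1,R]^N$, define $x^K(w)$ by sharing each chore $e$ among all agents according to
$$\operatorname{split}\big((-K\ln(w_ic_{ie}))_{i\in N}\big).$$
Put $z_i(w)=w_iH_i(x^K(w))/\omega_i$, and let $\bar z(w)$ be the average of these numbers. Consider the map that replaces each $w_i$ by the point of $[1,R]$ nearest to $w_i+z_i(w)-\bar z(w)$. By Brouwer's theorem it has a fixed point $w^K$.

At this point all the $z_i$ are equal. Otherwise there are agents $i,j$ with $z_i>\bar z>z_j\ge0$, which forces $w^K_i=R$ and $w^K_j=1$. Then $w_i^Kc_{ie}\ge3w_j^Kc_{je}$ for every $e$. Since $K\ln3>1$, agent $i$ receives nothing. This gives $z_i=0$, a contradiction.

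Denote the common value by $B^K$, and write $x^K=x^K(w^K)$. Since $m\ge n$, some agent receives a total amount of at least one, so $B^K>0$. Consequently every agent receives a positive amount. Moreover,
$$\frac{w_i^KF_i^{-\delta}(x^K)}{\omega_i}\le B^K\le\frac{w_i^KF_i^{\delta}(x^K)}{\omega_i}\qquad\text{for all }i\in N.\tag{5}$$

Now let $K\to\infty$. The sequences $w^K$ and $B^K$ are bounded, and the functions $F_i^{\pm\delta}$ take finitely many values. Pass to a subsequence on which $w^K\to w^*$, $B^K\to B^*$, and every $F_i^{\pm\delta}(x^K)$ is constant. Let $G=G(w^*)$, with prices $p^*$.

Suppose that $(i,e)$ is not an edge of $G$ and $(j,e)$ is an edge. Then $K\ln(w_i^Kc_{ie})-K\ln(w_j^Kc_{je})\to\infty$. We may therefore fix $K$ in the subsequence so large that $x^K$ is supported on $G$. In particular, $G$ is full. On each edge $(i,e)$ of $G$,
$$-K\ln(w_i^Kc_{ie})=y_i^*-K\ln p_e^*,\qquad\text{where } y_i^*=-K\ln(w_i^K/w_i^*).$$
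The term $K\ln p^*_e$ does not depend on $i$, so $x^K=x(y^*)$. Since the values $F_i^{\pm\delta}$ are constant along the subsequence, taking limits in (5) gives (4). ∎

### 4.4 Computing the priorities

Fix rational weights $w$ and a connected component of $G(w)$, and let $C$ be its set of agents. The shares of these agents depend only on the priorities in $C$. For $y\in\mathbb R^C$ and $i\in C$, we may thus write
$$f_i^s(y)=\frac{w_iF_i^s(x(y))}{\omega_i}.$$
Lemma 4.3 applies equally to these functions. We treat the two sides of (4) separately and then combine them.

**Lemma 4.5.** In polynomial time one can compute vectors $y^-\le0\le y^+$ in $\mathbb R^C$, each of $\ell_1$-norm at most $n^2$, such that the numbers
$$\ell_C=\max_{i\in C}f_i^{-2\delta}(y^-),\qquad h_C=\min_{i\in C}f_i^{2\delta}(y^+)$$
satisfy
$$\ell_C\le\max_{i\in C}f_i^{-\delta}(\hat y)\quad\text{and}\quad h_C\ge\min_{i\in C}f_i^{\delta}(\hat y)\qquad\text{for every }\hat y\in\mathbb R^C.$$

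*Proof.* Start from $y=0$ and repeat the following step $n^2/\varepsilon+1$ times: record $y$, choose an agent $i\in C$ maximizing $f_i^{-2\delta}(y)$, and decrease $y_i$ by $\varepsilon$. Let $y^-$ be a recorded vector that minimizes $\max_if_i^{-2\delta}$.

Suppose that $\ell_C>\max_if_i^{-\delta}(\hat y)$ for some $\hat y$. By Lemma 4.3(1), we may take $\hat y\in[-n,0]^C$. We claim that $y\ge\hat y$ throughout the procedure. This holds initially. Suppose that it holds before some step, and that the chosen agent has $y_i\le\hat y_i+\varepsilon$. Then Lemma 4.3(2) gives
$$\ell_C\le f_i^{-2\delta}(y)\le f_i^{-\delta}(\hat y),$$
contrary to our assumption. Hence $y_i>\hat y_i+\varepsilon$, and the step preserves the claim. However, the final vector has coordinate sum less than $-n^2$, so it cannot be at least $\hat y$. This contradiction proves the first inequality.

For $y^+$, start again from zero and run the same number of steps, now increasing by $\varepsilon$ the priority of an agent minimizing $f_i^{2\delta}(y)$. Keep a recorded vector that maximizes $\min_if_i^{2\delta}$. Suppose that $h_C<\min_if_i^\delta(\hat y)$, where we may take $\hat y\in[0,n]^C$. If $y\le\hat y$ and the chosen agent has $\hat y_i\le y_i+\varepsilon$, then
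$$f_i^\delta(\hat y)\le f_i^{2\delta}(y)\le h_C,$$
which is impossible. Thus $y\le\hat y$ is preserved. This is a contradiction, because the final coordinate sum exceeds $n^2$. ∎

**Lemma 4.6.** Given a rational number $B$ with $\ell_C\le B\le h_C$, one can compute in polynomial time a vector $y\in\mathbb R^C$ such that
$$f_i^{-3\delta}(y)\le B\le f_i^{3\delta}(y)\qquad\text{for all }i\in C.$$

*Proof.* Start from $y=y^-$. While some agent $i$ has $f_i^{3\delta}(y)<B$, increase $y_i$ by $\varepsilon$. We show that the invariants
$$y\le y^+\qquad\text{and}\qquad f_j^{-2\delta}(y)\le B\ \text{ for all }j\in C$$
are maintained. Both hold initially. Consider a step that raises $y_i$ and produces $y'$.

If $y_i^+\le y_i+\varepsilon$, then Lemma 4.3(2) gives $h_C\le f_i^{2\delta}(y^+)\le f_i^{3\delta}(y)<B$, a contradiction. Hence $y'\le y^+$.

The same lemma gives $f_j^{-2\delta}(y')\le f_j^{-2\delta}(y)\le B$ for $j\ne i$. For agent $i$ it gives
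$$f_i^{-2\delta}(y')\le f_i^{-\delta}(y)\le f_i^{3\delta}(y)<B.$$
So the second invariant is also preserved.

By the first invariant, the procedure stops within $2n^2/\varepsilon$ steps. At that point $f_i^{-3\delta}(y)\le f_i^{-2\delta}(y)\le B\le f_i^{3\delta}(y)$ for all $i\in C$. ∎

### 4.5 Algorithm for EF1+fPO

Each component now has an interval of thresholds that we know how to attain. It remains to rescale the components so that they share a threshold, and this is a linear program. Let $C(i)$ denote the component containing agent $i$.

> **Algorithm 1: Computing a WEF1 and fPO allocation**
>
> For $r=1,2,\dots,n$ and each $w\in\mathcal L_r$:
>
> 1. Compute $\ell_C$ and $h_C$ for every component $C$ of $G(w)$, using Lemma 4.5.
> 2. Look for a number $B$ and numbers $\lambda_C\ge1$ such that
> $$\lambda_C\,\ell_C\le B\le\lambda_C\,h_C\quad\text{for every component }C,\tag{6}$$
> $$\lambda_{C(i)}w_ic_{ie}\le\lambda_{C(j)}w_jc_{je}\quad\text{for every edge }(i,e)\text{ of }G(w)\text{ and every }j\in N.\tag{7}$$
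> If there are none, continue with the next $w$.
> 3. Apply Lemma 4.6 to each component $C$ with threshold $B/\lambda_C$. Let $y$ be the combined priority vector.
> 4. Round $x(y)$ using Lemma 4.2 with $s=3\delta$, and return the result.

**Theorem 4.7.** On an instance of tropical rank $k$ with arbitrary entitlements, Algorithm 1 returns a WEF1 and fPO allocation. Its running time is $(nm)^{O(k)}$ times a polynomial in the input length.

*Proof.* We first show that any returned allocation $X$ is WEF1 and fPO. Let $w_i'=\lambda_{C(i)}w_i$. By (7), every edge of $G(w)$ is an edge of $G(w')$, so $X$ is supported on $G(w')$. Lemmas 4.2 and 4.6 give
$$\frac{w_i'c_i^-(X_i)}{\omega_i}\le\lambda_{C(i)}f_i^{-3\delta}(y)\le B\le\lambda_{C(i)}f_i^{3\delta}(y)\le\frac{w_i'c_i(X_i)}{\omega_i}.$$
Hence Lemma 3.2 applies.

We next show that the algorithm returns while $r\le k$. Take $w^*$, $y^*$ and $B^*$ from Lemma 4.4. By Lemma 4.1, some $w\in\mathcal L_1\cup\dots\cup\mathcal L_k$ has $G(w)=G(w^*)$.

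If agents $i$ and $j$ have a common neighbour $e$ in this graph, then $w_i/w_j=c_{je}/c_{ie}=w_i^*/w_j^*$. Thus there are positive numbers $\lambda_C$ with $w_i^*=\lambda_{C(i)}w_i$ for all $i$. After multiplying $w^*$ and $B^*$ by a common constant, we may assume that every $\lambda_C\ge1$. These numbers satisfy (7). By Lemma 4.5 and (4),
$$\lambda_C\,\ell_C\le\lambda_C\max_{i\in C}f_i^{-\delta}(y^*)\le B^*\le\lambda_C\min_{i\in C}f_i^{\delta}(y^*)\le\lambda_C\,h_C .$$
So (6) holds with $B=B^*$, and the linear program is feasible for this $w$.

Finally, at most $(nm)^{O(k)}$ vectors $w$ are examined, and each is processed in polynomial time. In particular, every computed priority is an integer multiple of $\varepsilon$ of absolute value $O(n^2)$. The fixed point in Lemma 4.4 is used only in the analysis. ∎

### 4.6 Instances with few types

**Corollary 4.8.** For fixed $k$ and $d$, a WEF1 and fPO allocation can be computed in polynomial time in each of the following cases.

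1. There are at most $k$ chore types. More generally, each chore $e$ has a type $t(e)\in\{1,\dots,k\}$ and a duration $s_e$, and $c_{ie}=\alpha_{i,t(e)}\,s_e$.
2. There are at most $k$ distinct cost functions.
3. There are $k$ methods for doing chores, and each agent uses her cheapest one. That is, $c_{ie}=\min_{t\le k}\alpha_{it}\beta_{te}$, where $\alpha_{it},\beta_{te}\in(0,\infty]$ and every minimum is finite.
4. The costs are obtained from an instance of case 3 by letting each agent raise her costs for at most $d$ chores by arbitrary amounts.

*Proof.* After removing zero-cost chores, cases 1 and 2 are special cases of case 3. For case 1, let $\beta_{te}$ be $s_e$ if $t=t(e)$ and $\infty$ otherwise. For case 2, let $(\beta_{te})_e$ be the $t$th cost function, and let $\alpha_{it}$ be $1$ if agent $i$ has this function and $\infty$ otherwise. Case 3 is case 4 with $d=0$. It therefore suffices to show that the tropical rank in case 4 is at most $k(2d+1)$.

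Let $c^0$ denote the costs before they are raised. Take a minimum-product matching in a square submatrix of order greater than $k(2d+1)$. Label each matched pair $(i,e)$ by a method $t$ with $c^0_{ie}=\alpha_{it}\beta_{te}$. Some $2d+2$ matched pairs have the same label $t$.

Their agents have at most $d(2d+2)<\binom{2d+2}{2}$ raised entries in total. Hence two of these pairs, say $(i,e)$ and $(j,f)$, are such that neither $c_{if}$ nor $c_{je}$ was raised. Then
$$c_{if}\,c_{je}\le\alpha_{it}\beta_{tf}\,\alpha_{jt}\beta_{te}=c^0_{ie}\,c^0_{jf}\le c_{ie}\,c_{jf}.$$
Exchanging $e$ and $f$ gives a second minimum-product matching, so the submatrix is not tropically nonsingular. ∎

## 5 EF1+fPO for Single-Crossing Costs

The algorithm of [1] orders the agents by their relative costs for the two types and considers allocations that respect this order. In this section we show that such an order is enough on its own.

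**Definition 5.1.** An instance, with given orderings of its agents and chores, is *single-crossing* if the ratio $\rho_i(e)=c_{ie}/c_{i+1,e}$ is non-decreasing in $e$ for every $i<n$.

If the ratios are strictly increasing, the tropical rank is $\min(n,m)$. Theorem 4.7 therefore gives no polynomial bound for this class.

### 5.1 Ordered allocations

Write $(t,t']=\{t+1,\dots,t'\}$ and $\sigma_i(e)=\omega_{i+1}/(\omega_i\rho_i(e))$. We look for *cuts* $0=t_0<t_1<\dots<t_n=m$ and positive *targets* $\theta_1,\dots,\theta_n$ such that
$$c_i^-((t_{i-1},t_i])\le\theta_i\le c_i((t_{i-1},t_i])\qquad(i\le n),\tag{8}$$
$$\sigma_i(t_i+1)\le\theta_{i+1}/\theta_i\le\sigma_i(t_i)\qquad(i<n).\tag{9}$$

**Lemma 5.2.** If (8) and (9) hold, then the allocation $X_i=(t_{i-1},t_i]$ is WEF1 and fPO.

*Proof.* Set $w_i=\omega_i/\theta_i$. Then (8) is (1) with $B=1$, and (9) says that
$$\rho_i(t_i)\le w_{i+1}/w_i\le\rho_i(t_i+1).$$
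Let $e\in X_j$. For $j\le i<n$ we have $e\le t_i$, so $w_ic_{ie}\le w_{i+1}c_{i+1,e}$. For $i<j$ we have $e\ge t_i+1$, so the reverse inequality holds. Hence $j$ minimizes $w_ic_{ie}$, and Lemma 3.2 applies. ∎

### 5.2 Finding the cuts

**Theorem 5.3.** For single-crossing instances with arbitrary entitlements, a WEF1 and fPO allocation can be computed in polynomial time.

*Proof.* We choose the cuts and targets from left to right, and use a discrete intermediate value argument to make the last cut equal to $m$. Let
$$\gamma=\frac{c_{\max}\max_i\omega_i}{c_{\min}\min_i\omega_i},$$
so that every $\sigma_i(e)$ lies in $[1/\gamma,\gamma]$. The first target will lie in $I=[\gamma^{-n}c_{\min},\,c_1(M)]$. All targets are then at most $\gamma^nc_1(M)$.

To allow the cuts to pass $m$, append $n$ dummy chores. Each costs agent $i$ exactly $\Lambda c_{im}$, where $\Lambda=\gamma^nc_1(M)/c_{\min}$. The instance remains single-crossing, and one dummy chore meets any target.

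A *state* is a pair $(t,\theta)$ consisting of the current cut and target. Starting from a state in $\{0\}\times I$, we perform $2n-1$ steps, alternating between the following two kinds.

- The *cutting step* of agent $i$ moves from $(t,\theta)$ to any $(t',\theta)$ with $c_i^-((t,t'])\le\theta\le c_i((t,t'])$. Its default choice is $\tau_i(t,\theta)$, the least $t'$ with $c_i((t,t'])\ge\theta$.
- The *scaling step* of agent $i<n$ multiplies the target by any factor in $[\sigma_i(t+1),\sigma_i(t)]$. Its default factor is $\sigma_i(t)$.

A default cut uses at most one dummy chore. Every cut constructed below lies between two default cuts, so the cut of agent $i$ is at most $m+i$ and all steps are well defined.

Call a state at a given stage *short* if completing the process by default choices gives a last cut of at most $m$. Call it *long* if this cut is at least $m$. Every state is short or long, this can be tested in polynomial time, and the default successor of a state has the same labels.

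A *link* at a given stage is one of the following:

- a *pair* of reachable states $(t,\theta)$ and $(t+1,\theta)$;
- a *segment* $\{t\}\times[\theta,\theta']$, possibly a single point, whose states are all reachable by one sequence of cuts.

We store the sequences of cuts along with the link.

**Claim.** Given a link, one can compute a chain of $O(m+n)$ links at the next stage that joins the default successors of its two ends.

*Proof of Claim.* There are four cases.

*Cutting step, segment $\{t\}\times[\theta,\theta']$.* Let $s=\tau_i(t,\theta)$ and $s'=\tau_i(t,\theta')$. For $s\le r\le s'$, the cut $r$ is allowed for every target in the nonempty interval
$$[\theta,\theta']\cap\big[c_i((t,r-1]),\,c_i((t,r])\big].$$
This gives a segment with cut $r$. For $r<s'$, the segments with cuts $r$ and $r+1$ are joined by a pair with target $c_i((t,r])$.

*Cutting step, pair $(t,\theta),(t+1,\theta)$.* Let $s=\tau_i(t,\theta)$ and $s'=\tau_i(t+1,\theta)$, so that $s\le s'$. Every cut $r$ with $s\le r<s'$ is allowed from $(t,\theta)$, because
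$$c_i^-((t,r])\le c_i((t+1,r])<\theta\le c_i((t,r]).$$
The cut $s'$ is allowed from $(t+1,\theta)$. Hence $(s,\theta),\dots,(s',\theta)$ form a chain of pairs, or a single point if $s=s'$.

*Scaling step, segment.* Multiply all its targets by $\sigma_i(t)$.

*Scaling step, pair.* The segment from $(t,\sigma_i(t)\theta)$ to $(t,\sigma_i(t+1)\theta)$ is reachable from $(t,\theta)$. Its second end forms a pair with $(t+1,\sigma_i(t+1)\theta)$, which is the default successor of $(t+1,\theta)$. This proves the claim.

The algorithm maintains a link with one short end and one long end. The initial segment $\{0\}\times I$ is such a link. At its lower end all targets are at most $c_{\min}$, so each agent takes one chore and the last cut is $n\le m$. At its upper end the first cut is already $m$.

At each step, the claim gives a chain from a short state to a long state. Some link of this chain has a short end and a long end, and we keep only that link. After the last step, the two ends have cuts $t\le m\le t'$ with $t'-t\le1$, so one of them has cut $m$. Its stored cuts use no dummy chore and satisfy (8) and (9) for suitable targets. By Lemma 5.2 they define the required allocation.

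We examine $O(m+n)$ states at each of $2n-1$ steps. Each examined target is an endpoint of $I$ or the cost of an interval of chores, multiplied by at most $n$ factors $\sigma_i(e)$. All numbers therefore have polynomial length, and the algorithm runs in polynomial time. ∎

**Corollary 5.4.** If the cost matrix has rank at most two over the reals, then a WEF1 and fPO allocation can be computed in polynomial time.

*Proof.* The columns are positive vectors in a plane. Hence two extreme columns $u$ and $v$ generate all the others: $c_{ie}=a_eu_i+b_ev_i$ with $a_e,b_e\ge0$. Sort the agents by increasing $u_i/v_i$ and the chores by increasing $b_e/(a_e+b_e)$. For $i<j$ and $e<f$,
$$c_{ie}c_{jf}-c_{if}c_{je}=(u_iv_j-u_jv_i)(a_eb_f-a_fb_e)\le0 .$$
The instance is thus single-crossing, and Theorem 5.3 applies. ∎

## 6 Discussion

The polynomial-time guarantee for EF1+fPO extends from two chore types to every fixed number of types, and further to all instances of bounded tropical rank. It also extends to single-crossing instances with arbitrarily many types. In Section 4, the rank is used only to list tie graphs. For arbitrary additive costs, the same proof finds a solution in polynomial time once the tie graph of Lemma 4.4 is known.

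Some dependence on the rank is unavoidable unless PPAD can be solved in polynomial time [16]. We have not determined whether the running time can be reduced to $f(k)$ times a polynomial, even for $k$ chore types. The complexity for ordinary rank three is also open. Finally, our results do not settle the two remaining questions of [1] on personalized bi-valued costs: whether an EF1 and Pareto optimal allocation can be found in polynomial time, and whether an EFX allocation always exists.
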